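\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\GP}{\mathcal{GP}}
\newcommand{\GF}{\mathcal{GF}}
\newcommand{\PGF}{\mathcal{PGF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Kdim}{Kdim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Gorenstein projective modules over noetherian rings]%
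{Gorenstein projective modules over noetherian rings need not be Gorenstein flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Gorenstein projective module, Gorenstein flat module, noetherian ring, quantum torus, Krull dimension, infinite combinatorics}
\subjclass[2020]{16E30, 16E65 (primary), 16P40, 16S35, 03E75 (secondary)}

\begin{abstract}
We construct a left and right noetherian ring with a Gorenstein projective module which is not Gorenstein flat. The ring has Krull dimension $\omega$ and cardinality $\aleph_\omega$, and both values are the least possible. It comes from a noetherian domain over which $\Ext^n(I,P)=0$ for every injective module $I$, every projective module $P$ and every $n\geq 0$. We also show that there is a counterexample among the finitely generated noetherian algebras over a field $k$ if and only if $|k|\geq\aleph_\omega$. For complex algebras, the question is therefore undecidable in ZFC.
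\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper settles, in the negative, the question whether Gorenstein projective modules over a noetherian ring have to be Gorenstein flat. Here and below, \emph{noetherian} means left and right noetherian.

\smallskip

The classes $\GP$ and $\GF$ of Gorenstein projective and Gorenstein flat modules were introduced in \cite{EJ,EJT} as analogues of the classes of projective and flat modules, and the inclusion $\GP\subseteq\GF$ is the first thing which the analogy suggests. \v Saroch and \v S\v tov\'\i\v cek \cite{SS} showed what is at stake. Over any ring, their class $\PGF$ of projectively coresolved Gorenstein flat modules is contained in $\GP\cap\GF$ and is the left-hand class of a complete cotorsion pair. Over a noetherian ring, it consists of the modules filtered by countably generated Gorenstein projective modules. The inclusion $\GP\subseteq\GF$ is equivalent to the equality $\GP=\PGF$. Over a noetherian ring, it is thus equivalent to the Gorenstein version of Kaplansky's theorem on projective modules.

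There has been recent progress in both directions. Zhang \cite{Z1,Z2} constructed coherent rings, including commutative ones, with $\GP\not\subseteq\GF$. On the other hand, Hua, Li and Zhang \cite{HLZ} proved that $\GP=\PGF$ over every algebra which is finite over a commutative noetherian ring, with no restriction on the Krull dimension. By older results of Gruson and Jensen \cite{GJ} and an argument of Holm \cite{Ho}, the equality also holds over every noetherian ring which has finite Krull dimension or fewer than $\aleph_\omega$ elements. These results leave open the case of a general noetherian ring. We prove the following.

\begin{enumerate}
\item There is a noetherian ring of Krull dimension $\omega$ and cardinality $\aleph_\omega$ with a Gorenstein projective module of infinite Gorenstein flat dimension (Theorem~\ref{t:main}).
\item Given a field $k$, the inclusion $\GP\subseteq\GF$ holds over all finitely generated noetherian $k$-algebras if and only if $|k|<\aleph_\omega$. The same is true if one considers domains only (Theorem~\ref{t:affine}).
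\end{enumerate}

In particular, the answer for finitely generated noetherian $\C$-algebras depends on the size of the continuum. Together with the recent counterexample to the Auslander--Reiten conjecture \cite{OA}, our construction also gives a noetherian ring with a flat Gorenstein projective module which is not projective (Corollary~\ref{c:flat}). The existence of such modules is another question recorded in \cite{SS}.

\smallskip

Behind these results is a statement which does not mention Gorenstein modules: there is a noetherian domain $S$ such that
\[
\Ext^n_S(I,P)=0\quad\text{for all injective $I$, all projective $P$ and all $n\geq 0$}
\]
(Theorem~\ref{t:orth}). The ring $S$ is a quantum torus in countably many variables over a large field. The variables are divided into finite blocks of unbounded size. Those in one block commute, and a counting argument shows that a block of size $n$ forces the vanishing in degrees less than $n$. Those in different blocks commute up to multiplicatively independent scalars, and this makes $S$ noetherian.

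Several ingredients have predecessors. Vanishing of $\Ext$ from a field of rational functions to a polynomial ring over a large field goes back to Gruson \cite{G}, and is related to Osofsky's computation of projective dimensions \cite{Os}. Generic quantum tori in finitely many variables were studied by McConnell and Pettit \cite{MP}, from whom we take the method of localizing at subsets of the variables. That non-Gorenstein rings carry acyclic complexes of projective modules which are not totally acyclic is due to Iyengar and Krause \cite{IK}. Extension of scalars to $k[x,y]/(x,y)^2$, as well as the cardinal $\aleph_\omega$, also appears in the work of Dai and Hu \cite{DH} on Gorenstein injective modules over coherent rings. Finally, a shift automorphism was used to produce finitely generated noetherian algebras by Resco and Small \cite{RS}.

\smallskip

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation and recalls the known bounds on a counterexample. Section~\ref{sec:vanish} contains the counting argument, and Section~\ref{sec:tori} deals with the quantum tori. We pass to Gorenstein modules in Section~\ref{sec:Gor} and to finitely generated algebras in Section~\ref{sec:affine}.

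\section{Preliminaries and the known bounds}
\label{sec:prelim}

Modules are right modules unless we say otherwise. The letter $k$ denotes a field, and $\otimes$ without a subscript means $\otimes_k$. Tensor products of complexes are totalized using direct sums, and $\Hom$ complexes using products.

By $\Kdim$ we denote the Krull dimension in the sense of Gabriel and Rentschler, with $\Kdim 0=-1$. A nonzero module is \emph{critical} if all its proper factors have smaller Krull dimension. Every nonzero noetherian module has a critical submodule, and hence a finite filtration with critical factors. We refer to \cite{MR} for these facts, and for those on Ore localization and skew Laurent polynomial rings.

An acyclic complex $P^\bullet$ of projective $R$-modules is \emph{totally acyclic} if $\Hom_R(P^\bullet,F)$ is acyclic for every free module $F$. The syzygies of such complexes form the class $\GP$. The class $\GF$ consists of the syzygies of those acyclic complexes of flat modules which stay acyclic after tensoring with any injective left module. If we require the terms of the latter complexes to be projective, we get the class $\PGF\subseteq\GF$. By \cite[Theorem~4.4]{SS}, $\Ext^1_R(M,F)=0$ whenever $M\in\PGF$ and $F$ is flat. In particular, the complexes defining $\PGF$ are totally acyclic and $\PGF\subseteq\GP$.

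The next proposition combines results of \cite{GJ} with the proof of \cite[Proposition~3.4]{Ho}. We recall the argument, since it shows that our examples are optimal.

\begin{prop}\label{p:bounds}
Let $R$ be a left noetherian ring. If $|R|<\aleph_\omega$ or $\Kdim{}_RR<\omega$, then $\GP=\PGF$.
\end{prop}

\begin{proof}
It suffices to show that flat modules have finite projective dimension. Indeed, let $P^\bullet$ be totally acyclic and let $E$ be an injective left module. The character module $E^c=\Hom_\Z(E,\Q/\Z)$ is flat. If it has finite projective dimension, then $(P^\bullet\otimes_RE)^c\cong\Hom_R(P^\bullet,E^c)$ is acyclic, and so is $P^\bullet\otimes_RE$.

If $|R|\leq\aleph_n$, then the pure global dimension of $R$ is at most $n+1$ by \cite{GJ}, and this bounds the projective dimensions of flat modules.

Assume that $\Kdim{}_RR=d<\omega$. Let $\mathcal F_i$ be the class of all flat modules $F$ such that $F\otimes_RN=0$ for every finitely generated left module $N$ with $\Kdim N<i$. This class is definable, so it is closed under pure-injective envelopes and pure factors \cite[Theorem~3.4.8]{P}. Let $F\in\mathcal F_i$ have the pure-injective envelope $H$. We claim that $H/F\in\mathcal F_{i+1}$.

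It is enough to consider a finitely generated critical left module $N$ with $\Kdim N=i$ and to show that each nonzero $x\in H\otimes_RN$ vanishes in $H/F\otimes_RN$. The inclusion $F\otimes_R-\subseteq H\otimes_R-$ of functors on finitely generated left modules is essential \cite[\S12.1]{P}. So there is $f\colon N\to N'$ with $0\neq(1\otimes f)(x)\in F\otimes_RN'$. The map $f$ is injective, since otherwise its image would have Krull dimension less than $i$, and $1\otimes f$ would be zero. The claim now follows from the flatness of $H/F$.

Since $\mathcal F_{d+1}=\{0\}$, each flat module $F$ has a coresolution of length $d$ by pure-injective modules. Hence $\Ext^{d+1}_R(F',F)=0$ for all flat $F'$. Taking for $F$ the $(d+1)$st syzygy of $F'$, we see that $F'$ has projective dimension at most $d$.
\end{proof}

We will use the following observation twice.

\begin{lem}\label{l:shift}
Let $A\to A'$ be a ring homomorphism and $F$ an $A$-module with $\Ext^i_A(A',F)=0$ for all $i<n$. Then $\Ext^i_A(N,F)=0$ for all $i<n$ and all $A'$-modules~$N$.
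\end{lem}

\begin{proof}
Write $N$ as a factor of a free $A'$-module by a submodule $N'$. For $i<n$, the group $\Ext^i_A(N,F)$ is a factor of $\Ext^{i-1}_A(N',F)$, so we can use induction on $i$.
\end{proof}

\section{Rational functions over large fields}
\label{sec:vanish}

The size of the base field enters our construction only through this section. The first lemma says that a cocycle which depends polynomially on a parameter is a coboundary as soon as sufficiently many of its values are.

\begin{lem}\label{l:interp}
Let $\mu$ be an infinite cardinal, $A$ a $k$-algebra and $L$ an $A$-module, both of dimension at most $\mu$ over $k$. Let $m\geq0$ be such that $\Ext^{m-1}_A(L,-)$ vanishes on free modules, and let $T\subseteq k\setminus\{0\}$ have cardinality greater than $\mu$. Then, for each free $A$-module $F$, the $k[y^{\pm1}]$-module $N=\Ext^m_A(L,F\otimes k[y^{\pm1}])$ satisfies
\[
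\bigcap_{a\in T}(y-a)N=0.
\]
\end{lem}

\begin{proof}
Fix a free resolution $(P_\bullet,\partial)$ of $L$ in which each $P_i$ has a basis $E_i$ of cardinality at most $\mu$, and put $P_{-1}=0$. Let $z\colon P_m\to F\otimes k[y^{\pm1}]$ be a cocycle whose class lies in the intersection. For $a\in T$, the substitution $y=a$ turns $z$ into a coboundary, so
\[
z|_{y=a}=w_a\partial\quad\text{for some } w_a\colon P_{m-1}\to F.
\]
The image of $z$ lies in $F_0\otimes k[y^{\pm1}]$ for a free direct summand $F_0$ of $F$ of rank at most $\mu$. Composing with a projection, we can assume that all the $w_a$ take values in $F_0$. Fix a $k$-basis of $F_0$. For $e\in E_{m-1}$, let $W_a(e)$ be the finite-dimensional subspace of $F_0$ spanned by the basis vectors which occur in $w_a(e)$.

There are at most $\mu$ functions of the form $W_a\restriction E$, where $a\in T$ and $E\subseteq E_{m-1}$ is finite. Call such a function rare if it is a restriction of $W_a$ for only finitely many $a\in T$. At most $\mu$ elements $a\in T$ are such that $W_a$ has a rare restriction. Since $|T|>\mu$, we can pick $a_0\in T$ such that $W=W_{a_0}$ has none.

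Consider the system of $k(y)$-linear equations
\begin{equation}\label{eq:system}
w(\partial e')=z(e')\qquad(e'\in E_m)
\end{equation}
for an unknown $w\in\prod_{e\in E_{m-1}}W(e)\otimes k(y)\subseteq\Hom_A(P_{m-1},F\otimes k(y))$. We show that it is finitely solvable. Let $E'\subseteq E_m$ be finite, and let $E\subseteq E_{m-1}$ be a finite set whose $A$-span contains $\partial E'$. The left-hand sides of the equations indexed by $E'$ define a $k$-linear map
\[
\delta\colon\bigoplus_{e\in E}W(e)\longrightarrow F^{E'}.
\]
The image of $(z(e'))_{e'\in E'}$ in $\Coker(\delta)\otimes k[y^{\pm1}]$ vanishes at each of the infinitely many $a\in T$ with $W_a\restriction E=W\restriction E$. So this image is zero, and the equations indexed by $E'$ have a common solution.

A product of finite-dimensional $k(y)$-spaces is linearly compact, and each equation involves only finitely many coordinates. Hence the whole system \eqref{eq:system} has a solution. This means that the class of $z$ lies in the kernel of the second map in the exact sequence
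\[
\Ext^{m-1}_A\bigl(L,F\otimes(k(y)/k[y^{\pm1}])\bigr)\longrightarrow N\longrightarrow\Ext^m_A(L,F\otimes k(y)).
\]
The first term is zero, since $F\otimes(k(y)/k[y^{\pm1}])$ is a free $A$-module.
\end{proof}

\begin{prop}\label{p:vanish}
Let $n<\omega$ and $|k|\geq\aleph_n$. Let $K$ be the field of fractions of $A=k[y_1^{\pm1},\dots,y_n^{\pm1}]$. Then $\Ext^i_A(K,F)=0$ for all $i<n$ and all free $A$-modules $F$.
\end{prop}

\begin{proof}
For $1\leq j\leq n$, choose $T_j\subseteq k\setminus\{0\}$ of cardinality $\aleph_j$, and let $B_j$ be obtained from $k[y_j^{\pm1}]$ by inverting all $y_j-a$ with $a\in T_j$. Put $A_m=k[y_1^{\pm1},\dots,y_m^{\pm1}]$ and $L_m=B_1\otimes\dots\otimes B_m$, so that $A_0=L_0=k$ and $\dim_kL_m\leq\aleph_m$. We prove by induction on $m\leq n$ that $\Ext^i_{A_m}(L_m,-)$ vanishes on free modules for all $i<m$.

There is nothing to prove for $m=0$. Assume the statement for some $m<n$ and write $y=y_{m+1}$. A free $A_{m+1}$-module has the form $F'=F\otimes k[y^{\pm1}]$ with $F$ free over $A_m$, and
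\[
\RHom_{A_{m+1}}(L_{m+1},F')\cong\RHom_{k[y^{\pm1}]}\bigl(B_{m+1},\RHom_{A_m}(L_m,F')\bigr).
\]
As $F'$ is free over $A_m$, the inner complex has no cohomology in degrees less than $m$. The same then holds for the whole right-hand side, and its $m$th cohomology is $\Hom_{k[y^{\pm1}]}(B_{m+1},N)$, where $N=\Ext^m_{A_m}(L_m,F')$. The image of any homomorphism $B_{m+1}\to N$ lies in $(y-a)N$ for all $a\in T_{m+1}$, so it is zero by Lemma~\ref{l:interp}. This finishes the induction.

Since $K$ is an $L_n$-module, it remains to apply Lemma~\ref{l:shift}.
\end{proof}

\section{Noetherian quantum tori in infinitely many variables}
\label{sec:tori}

We want to apply Proposition~\ref{p:vanish} for all $n$ at once inside one noetherian ring. With Section~\ref{sec:affine} in mind, we work over a commutative noetherian base ring $B$.

Let $q=(q_{ij}\mid i<j\in\Z)$ be a family of units of $B$. The \emph{quantum torus} $S=S(B,q)$ is the $B$-algebra generated by invertible elements $x_i$, $i\in\Z$, subject to
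\[
x_ix_j=q_{ij}x_jx_i\qquad(i<j).
\]
Let $G$ be the free abelian group with basis $(e_i\mid i\in\Z)$. The ordered monomials $x^u=\prod_ix_i^{u_i}$, where $u=\sum_iu_ie_i\in G$, form a $B$-basis of $S$, and
\[
x^ux^v=\beta(u,v)\,x^vx^u,\quad\text{where }\beta(u,v)=\prod_{i<j}q_{ij}^{u_iv_j-u_jv_i}.
\]

For $J\subseteq\Z$, let $G_J$ be the subgroup generated by the $e_j$ with $j\in J$, and let $S_J$ be the subalgebra spanned by the $x^u$ with $u\in G_J$. Every monomial normalizes $S_J$, and the monomials $x^g$ with $g\in G_{\Z\setminus J}$ form a basis of $S$ as a left and as a right $S_J$-module. So the functor $-\otimes_{S_J}S$ is exact, and for each $S_J$-module $M$ we have a decomposition into $S_J$-submodules
\begin{equation}\label{eq:induced}
M\otimes_{S_J}S=\bigoplus_{g\in G_{\Z\setminus J}}Mx^g,
\end{equation}
in which we identify $M$ with the summand for $g=0$.

If $J$ is finite, then $S_J$ is an iterated skew Laurent polynomial ring over $B$, hence noetherian. If moreover $B$ is a domain, then $S$ is a domain and $S_J$ is an Ore domain. Since the monomials normalize $S_J$, the set $S_J\setminus\{0\}$ is then a left and right Ore set in $S_{J'}$ for every $J'\supseteq J$, in particular in $S$. The terms \emph{torsion} and \emph{torsion-free over $S_J$} refer to this set.

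\begin{defn}\label{d:generic}
A family $q$ of nonzero elements of a field is \emph{block-generic} if there is a partition of $\Z$ into finite sets, called \emph{blocks}, such that
\begin{enumerate}
\item $q_{ij}=1$ whenever $i<j$ lie in the same block;
\item the elements $q_{ij}$, where $i<j$ lie in different blocks, are multiplicatively independent.
\end{enumerate}
\end{defn}

Let us call a nonzero $S_J$-module $M$ \emph{controlling} if every nonzero $S$-submodule of $M\otimes_{S_J}S$ has nonzero intersection with $M$. By \eqref{eq:induced}, nonzero submodules of a controlling module are controlling. The following lemma is the key step.

\begin{lem}\label{l:control}
Let $B$ be a domain such that $q$ is block-generic in its field of fractions~$K$. Let $J$ be a finite union of blocks and $M$ a nonzero torsion $S_J$-module which is torsion-free over $B$. Then $M$ has a controlling submodule.
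\end{lem}

\begin{proof}
Choose a minimal $J_1\subseteq J$ such that $M$ is not torsion-free over $S_{J_1}$. It is nonempty, since $S_\varnothing=B$. Fix $j\in J_1$ and put $J_0=J_1\setminus\{j\}$. Then $M$ is torsion-free over $S_{J_0}$, and so is $M\otimes_{S_J}S$ by \eqref{eq:induced}. We denote localization at $S_{J_0}\setminus\{0\}$ by a tilde. Thus $\Delta=\widetilde{S}_{J_0}$ is a division ring, and $E=\widetilde{S}_{J_1}$ is a skew Laurent polynomial ring over $\Delta$ in the variable $x_j$.

A nonzero element of $M$ which is torsion over $S_{J_1}$ generates an $E$-submodule of $\widetilde M$ of finite dimension over $\Delta$. So $\widetilde M$ has a simple $E$-submodule $V$ with $n=\dim V_\Delta$ finite. As monomials normalize $E$, each $Vx^h$ with $h\in G$ is a simple $E$-submodule of the localization of $M\otimes_{S_J}S$. We claim that
\begin{equation}\label{eq:claim}
Vx^h\cong Vx^{h'}\text{ as $E$-modules}\quad\Longrightarrow\quad h-h'\in G_J.
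\end{equation}

To prove this, we introduce an invariant. Let $\Omega$ be the subgroup of $K^\times$ generated by the $q_{il}$ with $i,l\in J$. Order $G_{J_0}$ lexicographically. Sending a nonzero element of $S_{J_0}$ with the leading term $ax^u$ to $(a\Omega,u)$ is multiplicative, and so it defines a homomorphism into an abelian group
\[
\lambda\colon\Delta^\times\longrightarrow(K^\times/\Omega)\times G_{J_0}.
\]
For $d\in\Delta^\times$ and $h\in G$, we have
\begin{equation}\label{eq:conj}
\lambda(d)=(a\Omega,u)\quad\Longrightarrow\quad\lambda\bigl((x^h)^{-1}dx^h\bigr)=(a\beta(u,h)\Omega,u).
\end{equation}
In particular, $\lambda$ is invariant under conjugation by $x_j$.

Let $U$ be an $E$-module of dimension $n$ over $\Delta$, and let $\mathbf v$ be a $\Delta$-basis of $U$, written as a row. Then $\mathbf vx_j=\mathbf vX$ for some $X\in GL_n(\Delta)$. Using the Dieudonn\'e determinant, we put $\iota(U)=\lambda(\det X)$. Replacing $\mathbf v$ by $\mathbf vP$ replaces $X$ by $P^{-1}X(x_j^{-1}Px_j)$. Hence $\iota(U)$ depends only on the isomorphism class of $U$.

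Now take $U=V$ and write $\iota(V)=(a\Omega,u)$. The row $\mathbf vx^h$ is a basis of $Vx^h$, and the corresponding matrix is $\beta(h,e_j)\,(x^h)^{-1}Xx^h$. By \eqref{eq:conj},
\[
\iota(Vx^h)=(a\beta(w,h)\Omega,u),\quad\text{where }w=u-ne_j.
\]
Notice that $0\neq w\in G_J$, because $u\in G_{J_0}$ and $n>0$. If $Vx^h\cong Vx^{h'}$, we get $\beta(w,g)\in\Omega$ for $g=h-h'$. Suppose that $g_l\neq0$ for some $l\notin J$, and pick $i\in J$ with $w_i\neq0$. Then $i$ and $l$ lie in different blocks, and the parameter indexed by $i$ and $l$ occurs in $\beta(w,g)$ with the exponent $\pm w_ig_l\neq0$. This parameter is not among the generators of $\Omega$, so we have a contradiction with Definition~\ref{d:generic}. This proves \eqref{eq:claim}.

Pick $0\neq m\in V\cap M$ and put $M'=mS_J$. For $g\in G_{\Z\setminus J}$, the localization of $M'x^g$ is the semisimple $E$-module $\sum_{h\in g+G_J}Vx^h$. The localization of $M'\otimes_{S_J}S$ is the direct sum of these modules. By \eqref{eq:claim}, no two of them have isomorphic simple submodules, so each simple $E$-submodule of their sum lies in one of them. If $N$ is a nonzero $S$-submodule of $M'\otimes_{S_J}S$, then $\widetilde N$ contains such a simple submodule. Clearing denominators, we get $N\cap M'x^g\neq0$ for some $g$, and hence $N\cap M'\neq0$. So $M'$ is controlling.
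\end{proof}

\begin{thm}\label{t:noeth}
Let $B$ be a commutative noetherian ring. Assume that the image of $q$ in the residue field of each prime ideal of $B$ is block-generic, where the blocks may depend on the prime ideal. Then $S=S(B,q)$ is noetherian. If $B$ is a field, then the left and the right Krull dimension of $S$ are at most $\omega$.
\end{thm}

\begin{proof}
The opposite ring of $S$ is the quantum torus given by the elements $q_{ij}^{-1}$, so it suffices to deal with right modules. The assumption passes to factors of $B$. By noetherian induction, we can thus suppose that $S/bS$ is right noetherian for each nonzero $b\in B$. If $ab=0$ for some nonzero $a,b\in B$, then $aS$ is a cyclic $S/bS$-module and $S/aS$ is right noetherian, so we are done. We therefore assume that $B$ is a domain, and we use the blocks belonging to its field of fractions.

Let $J$ be a finite union of blocks. We claim that $M\otimes_{S_J}S$ is noetherian for each finitely generated torsion $S_J$-module $M$. By noetherian induction again, we can assume that $M\neq0$ and that the claim holds for all proper factors of $M$. It is then enough to find a nonzero $M'\subseteq M$ such that $M'\otimes_{S_J}S$ is noetherian.

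If $mb=0$ for some nonzero $m\in M$ and $b\in B$, we take $M'=mS_J$, for then $M'\otimes_{S_J}S$ is a cyclic $S/bS$-module. Otherwise, Lemma~\ref{l:control} gives a controlling $M'\subseteq M$. Each proper factor of $M'\otimes_{S_J}S$ is a factor of $(M'/M'')\otimes_{S_J}S$ for some nonzero $M''\subseteq M'$, and the latter module embeds into the noetherian module $(M/M'')\otimes_{S_J}S$. Hence $M'\otimes_{S_J}S$ is noetherian, and the claim is proved.

Any nonzero $s\in S$ lies in $S_J$ for a finite union of blocks $J$. The module $S_J/sS_J$ is torsion since $S_J$ is an Ore domain. So $S/sS\cong(S_J/sS_J)\otimes_{S_J}S$ is noetherian by the claim. As $s$ was arbitrary, $S$ is right noetherian.

Finally, let $B$ be a field, so that $\Kdim S_J\leq|J|$. For a finitely generated torsion $S_J$-module $M$, we show that $\Kdim(M\otimes_{S_J}S)\leq d$ by induction on $d=\Kdim M$. By Lemma~\ref{l:control}, $M$ has a finite filtration whose factors are critical and controlling, so we can assume that $M$ itself is critical and controlling. Each proper factor of $M\otimes_{S_J}S$ is then a factor of $(M/M'')\otimes_{S_J}S$ with $M''\neq0$, and so it has Krull dimension less than $d$. This gives the inequality. Consequently, all proper factors of $S_S$ have finite Krull dimension, whence $\Kdim S_S\leq\omega$.
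\end{proof}

An uncountable field has infinite transcendence degree over its prime field. It thus contains a block-generic family for any given partition of $\Z$ into finite sets.

\begin{thm}\label{t:orth}
Let $|k|\geq\aleph_\omega$ and let $q$ be a block-generic family in $k$ whose blocks have unbounded sizes. Then $S=S(k,q)$ is a noetherian domain of left and right Krull dimension $\omega$, and
\[
\Ext^n_S(I,P)=0
\]
for every injective module $I$, every projective module $P$ and every $n\geq0$. This applies in particular to the division ring of fractions $I=Q$ of $S$.
\end{thm}

\begin{proof}
For a block $C$, the ring $S_C$ is a commutative Laurent polynomial ring in $|C|$ variables. Since $S$ is free over $S_C$ on both sides, its Krull dimensions are at least $|C|$. The first assertion now follows from Theorem~\ref{t:noeth}.

For the second one, we can assume that $P$ is free. As $S$ is noetherian, we can also assume that $I$ is the injective envelope of a cyclic module $U$. This module is finitely presented, so $U\cong M\otimes_{S_J}S$ for a finite set $J$ and an $S_J$-module $M$. Choose a block $C$ disjoint from $J$ with $|C|>n$, and put $\Sigma=S_C\setminus\{0\}$.

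By \eqref{eq:induced}, $U$ is a free $S_C$-module. The $\Sigma$-torsion part of $I$ is an $S$-submodule which meets $U$ trivially, so it is zero. Moreover, $I$ is divisible, being injective over a domain. It follows that $I$ is a module over the Ore localization $S'=S\Sigma^{-1}=\Sigma^{-1}S$. If $K$ denotes the field of fractions of $S_C$, then $S'\cong K\otimes_{S_C}S$ as right $S$-modules. Since $P$ is free over $S_C$, Proposition~\ref{p:vanish} yields
\[
\Ext^i_S(S',P)\cong\Ext^i_{S_C}(K,P)=0\quad\text{for all }i<|C|.
\]
Thus $\Ext^n_S(I,P)=0$ by Lemma~\ref{l:shift}.
\end{proof}

\section{Gorenstein projective modules which are not Gorenstein flat}
\label{sec:Gor}

In the situation of Theorem~\ref{t:orth}, a free resolution of $Q$ has all the properties of a totally acyclic complex except that it is not acyclic. We repair this by tensoring with an acyclic complex over another algebra.

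\begin{lem}\label{l:tac}
Let $S$ and $\Lambda$ be $k$-algebras, with $\Lambda$ left noetherian, and put $R=S\otimes\Lambda$. Let $X$ be an $S$-module such that $\Ext^n_S(X,-)$ vanishes on free modules for all $n\geq0$, and let $F^\bullet$ be a free resolution of $X$. Then $F^\bullet\otimes T^\bullet$ is a totally acyclic complex of projective $R$-modules for every acyclic complex $T^\bullet$ of projective $\Lambda$-modules.
\end{lem}

\begin{proof}
The terms of $F^\bullet\otimes T^\bullet$ are projective, and the complex is acyclic because $T^\bullet$ is contractible over $k$. For any cardinal $\kappa$, we have
\[
\Hom_R(F^\bullet\otimes T^\bullet,R^{(\kappa)})\cong\Hom_\Lambda(T^\bullet,C^\bullet),\quad\text{where }C^\bullet=\Hom_S(F^\bullet,R^{(\kappa)}).
\]
The terms of $C^\bullet$ are products of free $\Lambda$-modules, hence flat. If $N$ is a finitely generated left $\Lambda$-module, then $-\otimes_\Lambda N$ commutes with products, so
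\[
C^\bullet\otimes_\Lambda N\cong\Hom_S\bigl(F^\bullet,(S\otimes N)^{(\kappa)}\bigr).
\]
This complex is acyclic by the assumption on $X$. Thus $C^\bullet$ is a pure acyclic complex of flat modules. By \cite[Theorem~8.6]{N}, every morphism from a complex of projective modules to such a complex is null-homotopic. So $\Hom_\Lambda(T^\bullet,C^\bullet)$ is acyclic.
\end{proof}

\begin{exm}\label{e:Lambda}
Each of the following two commutative algebras $\Lambda$ has an acyclic complex $T^\bullet$ of projective modules and an injective module $N$ such that $T^\bullet\otimes_\Lambda N$ is not acyclic.

(1) Let $\Lambda=k[x,y]/(x,y)^2$. Fix a vector space $V$ of countably infinite dimension and an isomorphism $(f,g)\colon V\to V\oplus V$. Put $T^n=V\otimes\Lambda$ for all $n\in\Z$, with the differential
\[
v\otimes1\longmapsto f(v)\otimes x+g(v)\otimes y.
\]
Both its kernel and its image equal $V\otimes(x,y)$. Let $N=\Hom_k(\Lambda,k)$, with the dual basis $1^*,x^*,y^*$. All coboundaries of $T^\bullet\otimes_\Lambda N$ lie in $V\otimes1^*$, whereas $v\otimes x^*$ is a cocycle for each $v$ in the nonzero kernel of $f$.

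(2) Let $\Lambda=k[s^3,s^4,s^5]\subseteq k[s]$. This domain is free of rank $3$ over $k[s^3]$. It is not Gorenstein, since $\Lambda/(s^3)$ is the algebra from (1). By \cite[Corollary~5.5]{IK}, a commutative noetherian ring with a dualizing complex is Gorenstein if all its acyclic complexes of projective modules are totally acyclic. So there is an acyclic complex $T^\bullet$ of projective $\Lambda$-modules which is not totally acyclic. The required $N$ exists by \cite[Theorem~4.4]{SS}, as recalled in Section~\ref{sec:prelim}.
\end{exm}

\begin{prop}\label{p:transfer}
Let $S$ be a noetherian $k$-algebra and $X$ an $S$-module such that
\begin{enumerate}
\item[(a)] $\Ext^n_S(X,F)=0$ for all $n\geq0$ and all free modules $F$;
\item[(b)] $\Tor^S_n(X,I)\neq0$ for some $n\geq0$ and some injective left module $I$.
\end{enumerate}
Let $\Lambda$ be one of the algebras from Example~\ref{e:Lambda}. Then $R=S\otimes\Lambda$ is noetherian, and there are a Gorenstein projective $R$-module $M$ and an injective left $R$-module $E$ such that $\Tor^R_i(M,E)\neq0$ for all $i\geq1$. In particular, $M$ has infinite Gorenstein flat dimension.
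\end{prop}

\begin{proof}
Put $Z=k$ in the first case of Example~\ref{e:Lambda} and $Z=k[s^3]$ in the second one. The ring $R$ is free of finite rank on both sides over the noetherian ring $R_0=S\otimes Z$, so it is noetherian.

Let $T^\bullet$ and $N$ be as in the example, and let $P^\bullet=F^\bullet\otimes T^\bullet$ be the totally acyclic complex from Lemma~\ref{l:tac}. By (b) and the K\"unneth formula, the complex
\begin{equation}\label{eq:kunneth}
P^\bullet\otimes_R(I\otimes N)\cong(F^\bullet\otimes_SI)\otimes(T^\bullet\otimes_\Lambda N)
\end{equation}
is not acyclic.

Next we check that the left $R$-module $Y=I\otimes N$ has injective dimension at most one. As an $S$-module, $Y$ is a direct sum of copies of $I$, hence injective. So it has injective dimension at most one over $R_0$. This is trivial if $R_0=S$, and if $R_0$ is the polynomial ring over $S$, we use the standard exact sequence
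\[
0\longrightarrow Y\longrightarrow\Hom_S(R_0,Y)\longrightarrow\Hom_S(R_0,Y)\longrightarrow0.
\]
The functor $\Hom_{R_0}(R,-)$ is exact and preserves injectivity. Therefore the $R$-module $\Hom_{R_0}(R,Y)\cong I\otimes\Hom_Z(\Lambda,N)$ has injective dimension at most one. It contains $Y$ as a direct summand, since the embedding $N\to\Hom_Z(\Lambda,N)$ splits over $\Lambda$.

By \eqref{eq:kunneth}, one of the two terms $E$ of an injective coresolution of $Y$ is such that $P^\bullet\otimes_RE$ is not acyclic. The module $M=\bigoplus_{n\in\Z}\Coker(P^{n-1}\to P^n)$ is a syzygy of the direct sum of all shifts of $P^\bullet$, so it is Gorenstein projective. For each $i\geq1$, we have
\[
\Tor^R_i(M,E)\cong\bigoplus_{n\in\Z}H^n(P^\bullet\otimes_RE)\neq0.
\]
The functors $\Tor^R_i(-,E)$ with $i\geq1$ vanish on $\GF$, so $M$ has no finite resolution by Gorenstein flat modules.
\end{proof}

We can now prove our main result. By Proposition~\ref{p:bounds}, neither the Krull dimension nor the cardinality in its statement can be lowered.

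\begin{thm}\label{t:main}
There is a noetherian ring $R$ of cardinality $\aleph_\omega$ and of left and right Krull dimension $\omega$ with a Gorenstein projective module $M$ of infinite Gorenstein flat dimension. In particular, $\GP\not\subseteq\GF$ and $\GP\neq\PGF$ over $R$.
\end{thm}

\begin{proof}
Let $k$ be a field of cardinality $\aleph_\omega$, and let $S$ and $Q$ be as in Theorem~\ref{t:orth}. The module $X=Q$ satisfies condition (a) of Proposition~\ref{p:transfer}. It satisfies (b) too, since ${}_SQ$ is injective and $Q\otimes_SQ\cong Q$. Put $R=S[x,y]/(x,y)^2$. This ring has countable dimension over $k$. It has the same Krull dimensions as $S$, because it is noetherian and $S$ is its factor by a nilpotent ideal.
\end{proof}

\begin{rem}
The module $M$ lacks other properties which one might expect of a Gorenstein projective module. We have $\Ext^i_R(M,E^c)\cong\Tor^R_i(M,E)^c\neq0$ for all $i\geq1$, although $E^c$ is flat. By the description of $\PGF$ in \cite[Section~4]{SS}, $M$ is not filtered by countably generated Gorenstein projective modules.

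Moreover, $M$ does not stay Gorenstein projective over the artinian Ore localization $R'=Q\otimes\Lambda$ of $R$. Indeed, $Q\otimes\Hom_k(\Lambda,k)$ is an injective left $R'$-module, and \eqref{eq:kunneth} shows that its first $\Tor$ with $M\otimes_RR'$ is nonzero. So $M\otimes_RR'\notin\PGF$, and Proposition~\ref{p:bounds} applies to $R'$.
\end{rem}

Another choice of $\Lambda$ in Lemma~\ref{l:tac} produces flat Gorenstein projective modules. Here, and nowhere else, we use the main result of \cite{OA}: over every extension of the rational function field in three variables over $\mathbb F_2$, there are a finite-dimensional algebra $A$ and a finite-dimensional non-projective left $A$-module $Z$ with $\Ext^i_A(Z,Z\oplus A)=0$ for all $i>0$.

\begin{cor}\label{c:flat}
There is a noetherian ring with a flat Gorenstein projective module which is not projective.
\end{cor}

\begin{proof}
Take $A$ and $Z$ as above over a field $k$ of cardinality $\aleph_\omega$. The functor $\Hom_A(-,Z\oplus A)$ is a duality from $\operatorname{add}(Z\oplus A)$ onto the finitely generated projective right modules over $\Lambda=\End_A(Z\oplus A)^{\mathrm{op}}$. Apply it to an augmented resolution $\dots\to A_1\to A_0\to Z\to0$ by finitely generated projective modules. We obtain a complex $T^\bullet$ of projective $\Lambda$-modules concentrated in degrees $\geq0$. It is acyclic by the choice of $Z$, and it is not contractible since $Z$ is not projective.

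Let $S$ and $Q$ be as in Theorem~\ref{t:orth}, and let $F^\bullet$ be a free resolution of $Q$. By Lemma~\ref{l:tac}, $P^\bullet=F^\bullet\otimes T^\bullet$ is totally acyclic over the noetherian ring $R=S\otimes\Lambda$. Put $M=\Coker(P^{-1}\to P^0)$. Since $Q$ is flat over $S$, the complex $P^\bullet\otimes_RY\cong F^\bullet\otimes_S(T^\bullet\otimes_\Lambda Y)$ is quasi-isomorphic to $Q\otimes_S(T^\bullet\otimes_\Lambda Y)$ for each left $R$-module $Y$. Hence $\Tor_1^R(M,Y)=H^{-1}(P^\bullet\otimes_RY)=0$, and $M$ is flat.

Suppose that $M$ is projective. Then all the syzygies of $P^\bullet$ are Gorenstein projective of finite projective dimension, hence projective, and $P^\bullet$ is contractible. So is then $(F^\bullet\otimes_SQ)\otimes T^\bullet$, which is homotopy equivalent to $Q\otimes T^\bullet$. Over $\Lambda$, the last complex is a direct sum of copies of $T^\bullet$, a contradiction.
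\end{proof}

\section{Finitely generated algebras}
\label{sec:affine}

To obtain a finitely generated algebra, we would like to adjoin an automorphism sending $x_i$ to $x_{i+1}$. A block-generic family is not invariant under this shift. We therefore realize the ring from Theorem~\ref{t:orth} as one fibre of a quantum torus over a localization of $k[t]$, and let the shift move the fibres.

\begin{constr}\label{con:affine}
Let $k$ be uncountable, and choose $c,\gamma_1,\gamma_2,\ldots\in k$ algebraically independent over the prime field. For $d\geq0$, let $k_d$ be the subfield generated by $c,\gamma_1,\dots,\gamma_d$, and put $k_\infty=\bigcup_dk_d$. Call a polynomial from $k_\infty[t]$ \emph{admissible} if none of the elements $c^i$, $i\in\Z$, is its root. Since $k_\infty$ is countable, we can list all admissible polynomials in a sequence $(p_d\mid d\geq1)$ with $p_d\in k_{d-1}[t]$, repeating the polynomial $1$ where necessary.

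Partition $\Z$ into the blocks $\{2^m\mid n^2\leq m<(n+1)^2\}$, $n\geq0$, and singletons. The positive differences of powers of $2$ are pairwise distinct. So, for each $d\geq1$, there is at most one $i$ such that $i$ and $i+d$ lie in the same block. If there is one, put $b_d=c^i$ and $a_d=p_d(c^i)^{-1}$. Otherwise, put $b_d=0$ and $a_d=1$. We define admissible polynomials
\[
f_d(t)=a_d\,p_d(t)\bigl(1+\gamma_d(t-b_d)\bigr)\qquad\text{and}\qquad q_{ij}(t)=f_{j-i}(c^it)\quad(i<j).
\]
Finally, let $B$ be the principal ideal domain obtained from $k[t]$ by inverting all the~$q_{ij}$.
\end{constr}

\begin{lem}\label{l:fibres}
The family $(q_{ij}(1)\mid i<j)$ is block-generic in $k$, with the blocks from Construction~\ref{con:affine}. Moreover, the image of $q$ in the residue field of each prime ideal of $B$ is block-generic.
\end{lem}

\begin{proof}
We have $q_{i,i+d}(1)=f_d(c^i)$. The integers $i$ and $i+d$ lie in the same block if and only if $c^i=b_d$, and then $f_d(c^i)=1$. Suppose that there is a nontrivial multiplicative relation among the remaining values, and let $d$ be the largest index which occurs in it. Modulo $k_{d-1}^\times$, we obtain a nontrivial relation among the elements $1+\gamma_d(c^i-b_d)$ with $c^i\neq b_d$. This is impossible, since these are pairwise non-associate irreducible elements of the polynomial ring $k_{d-1}[\gamma_d]$. This proves the first assertion.

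Let $\mathfrak p$ be a prime ideal of $B$. Every admissible polynomial divides some $q_{0d}$, so it is a unit of $B$. Hence $\mathfrak p\cap k_\infty[t]$ is either zero or generated by $t-c^m$ for some $m\in\Z$.

In the latter case, the residue field is $k$ and the image of $q_{ij}$ is $q_{ij}(c^m)=q_{i+m,j+m}(1)$. This family is block-generic with the blocks shifted by $-m$.

In the former case, $k_\infty(t)$ embeds into the residue field. We show that the $q_{ij}$ are multiplicatively independent in $k_\infty(t)$, so that singletons can serve as the blocks. Given a relation among finitely many $q_{ij}$, choose $m$ such that $j+m<0$ for all the pairs $i<j$ involved. Then $i+m$ and $j+m$ lie in different blocks, and the substitution $t=c^m$ shows that the relation is trivial.
\end{proof}

\begin{thm}\label{t:affine}
The following conditions are equivalent for a field $k$:
\begin{enumerate}
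\item $|k|<\aleph_\omega$.
\item $\GP=\PGF$ over every finitely generated noetherian $k$-algebra.
\item Over every finitely generated noetherian $k$-algebra which is a domain, each Gorenstein projective module has finite Gorenstein flat dimension.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $(1)\Longrightarrow(2)$ follows from Proposition~\ref{p:bounds}, and $(2)\Longrightarrow(3)$ is trivial.

$(3)\Longrightarrow(1)$. Assume that $|k|\geq\aleph_\omega$, and let $B$ and $q$ be as in Construction~\ref{con:affine}. By Lemma~\ref{l:fibres} and Theorem~\ref{t:noeth}, $S=S(B,q)$ is a noetherian domain. The substitution $t\mapsto ct$ takes $q_{ij}$ to $q_{i+1,j+1}$. Hence $S$ has a $k$-automorphism $\sigma$ with $\sigma(t)=ct$ and $\sigma(x_i)=x_{i+1}$ for all $i\in\Z$. The skew Laurent polynomial ring
\[
S'=S[z^{\pm1};\sigma]
\]
is again a noetherian domain. It is generated over $k$ by $t$, $x_0^{\pm1}$ and $z^{\pm1}$, since each $x_i$ is a conjugate of $x_0$ by a power of $z$, and $q_{ij}^{-1}=x_jx_ix_j^{-1}x_i^{-1}$.

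By Lemma~\ref{l:fibres}, Theorem~\ref{t:orth} applies to the ring $\bar S=S/(t-1)S=S(k,q(1))$. Let $Q$ be its division ring of fractions, and put $X=Q\otimes_SS'$. We verify the two conditions of Proposition~\ref{p:transfer} for $S'$ and $X$. We use that $S'$ is free over $S$ on both sides, and that $t-1$ is a central non-zero-divisor of $S$.

If $F$ is a free $S'$-module, then $\bar F=F/F(t-1)$ is a free $\bar S$-module and $\RHom_S(\bar S,F)\cong\bar F[-1]$. By Theorem~\ref{t:orth}, we have for all $n\geq0$
\[
\Ext^n_{S'}(X,F)\cong\Ext^n_S(Q,F)\cong\Ext^{n-1}_{\bar S}(Q,\bar F)=0.
\]

Next, let $I$ be the injective envelope of the left $S'$-module $S'\otimes_SQ$, and let $I_0\subseteq I$ consist of the elements annihilated by $t-1$. Then $I_0$ is a left $\bar S$-module containing~$Q$. Since $Q$ is flat over $\bar S$, we get
\[
\Tor^{S'}_1(X,I)\cong\Tor^S_1(Q,I)\cong Q\otimes_{\bar S}\Tor_1^S(\bar S,I)\cong Q\otimes_{\bar S}I_0\supseteq Q\otimes_{\bar S}Q\neq0.
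\]

By Proposition~\ref{p:transfer}, the finitely generated noetherian algebra $R=S'\otimes k[s^3,s^4,s^5]$ has a Gorenstein projective module of infinite Gorenstein flat dimension. It is a domain, being a subring of $S'[s]$. So $(3)$ fails.
\end{proof}

Both $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_0}=\aleph_{\omega+1}$ are consistent relative to ZFC. Taking $k=\C$, we obtain

\begin{cor}\label{c:complex}
Gorenstein projective modules are Gorenstein flat over all finitely generated noetherian $\C$-algebras if and only if $2^{\aleph_0}<\aleph_\omega$. In particular, this statement is independent of ZFC.
\end{cor}

\begin{rem}
Our results do not decide whether Gorenstein projective precovers exist over every noetherian ring. They show that such a theorem cannot be obtained from the complete cotorsion pair of \cite[Theorem~4.9]{SS} by identifying $\GP$ with $\PGF$, not even for finitely generated noetherian algebras.
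\end{rem}

\begin{thebibliography}{99}

\bibitem{DH} G.~Dai, J.~Hu, \emph{Gorenstein and Ding injectivity over coherent rings}, preprint (2026), arXiv:2611.29347.

\bibitem{EJ} E.~E.~Enochs, O.~M.~G.~Jenda, \emph{Gorenstein injective and projective modules}, Math. Z. \textbf{220} (1995), 611--633.

\bibitem{EJT} E.~E.~Enochs, O.~M.~G.~Jenda, B.~Torrecillas, \emph{Gorenstein flat modules}, Nanjing Daxue Xuebao Shuxue Bannian Kan \textbf{10} (1993), 1--9.

\bibitem{G} L.~Gruson, \emph{Dimension homologique des modules plats sur un anneau commutatif noeth\'erien}, Symposia Mathematica XI, Academic Press, 1973, 243--254.

\bibitem{GJ} L.~Gruson, C.~U.~Jensen, \emph{Dimensions cohomologiques reli\'ees aux foncteurs $\varprojlim^{(i)}$}, Lecture Notes in Math. 867, Springer, 1981, 234--294.

\bibitem{Ho} H.~Holm, \emph{Gorenstein homological dimensions}, J. Pure Appl. Algebra \textbf{189} (2004), 167--193.

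\bibitem{HLZ} Y.~Hua, S.-J.~Li, C.~Zhang, \emph{$\PGF=\GP$ for algebras finite over commutative Noetherian rings}, preprint (2026), arXiv:2611.28900.

\bibitem{IK} S.~Iyengar, H.~Krause, \emph{Acyclicity versus total acyclicity for complexes over noetherian rings}, Doc. Math. \textbf{11} (2006), 207--240.

\bibitem{MP} J.~C.~McConnell, J.~J.~Pettit, \emph{Crossed products and multiplicative analogues of Weyl algebras}, J. London Math. Soc. (2) \textbf{38} (1988), 47--55.

\bibitem{MR} J.~C.~McConnell, J.~C.~Robson, \emph{Noncommutative Noetherian Rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem{N} A.~Neeman, \emph{The homotopy category of flat modules, and Grothendieck duality}, Invent. Math. \textbf{174} (2008), 255--308.

\bibitem{OA} OpenAI, \emph{An explicit counterexample to the Auslander--Reiten conjecture}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Os} B.~L.~Osofsky, \emph{Homological dimension and the continuum hypothesis}, Trans. Amer. Math. Soc. \textbf{132} (1968), 217--230.

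\bibitem{P} M.~Prest, \emph{Purity, Spectra and Localisation}, Encyclopedia Math. Appl. 121, Cambridge Univ. Press, 2009.

\bibitem{RS} R.~Resco, L.~W.~Small, \emph{Affine Noetherian algebras and extensions of the base field}, Bull. London Math. Soc. \textbf{25} (1993), 549--552.

\bibitem{SS} J.~\v Saroch, J.~\v S\v tov\'\i\v cek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~23.

\bibitem{Z1} C.~Zhang, \emph{Commutative coherent rings with $\GP\not\subseteq\GF$}, preprint (2026), arXiv:2608.17748.

\bibitem{Z2} C.~Zhang, \emph{Two-sided coherent algebras over any field with $\PGF(R)\subsetneq\GP(R)$}, preprint (2026), arXiv:2608.18722.

\end{thebibliography}

\end{document}
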